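# A short proof of the orbit intersection theorem for loxodromic automorphisms of affine surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abboud proved that two loxodromic automorphisms of a normal affine surface in characteristic zero have a common iterate when two of their orbits have infinite intersection. We give a shorter proof, in which eigenvaluations and local normal forms are replaced by one inequality between divisors, derived from the Hodge index theorem. The proof works over every field, and it removes the density hypothesis that was needed in positive characteristic.

## 1. Introduction

### 1.1. Loxodromic automorphisms

Let $X_0$ be a normal affine surface over a field $K$. By a *completion* of $X_0$ we mean any normal projective surface that contains $X_0$ as an open subset. Given an ample divisor $H$ on a completion, the *dynamical degree* of $f\in\operatorname{Aut}(X_0)$ is
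$$\lambda(f)=\lim_n\big((f^n)^*H\cdot H\big)^{1/n}.$$
This number is independent of the choices, and $f$ is *loxodromic* when $\lambda(f)>1$. The basic examples are Hénon maps of $\mathbf A^2$ and monomial maps of $\mathbb G_m^2$ given by hyperbolic matrices.

### 1.2. Orbits with infinite intersection

Put $\mathcal O_f(p)=\{f^n(p):n\in\mathbf Z\}$ and $\mathcal O_{f,+}(p)=\{f^n(p):n\ge0\}$. Ghioca, Tucker and Zieve [GTZ] proved that two nonlinear complex polynomials have a common iterate if two of their forward orbits have infinite intersection. Pakovich [Pa] recently extended this to rational functions. We are concerned with the following analogue in dimension two.

**Theorem 1.1.** *Let $K$ be any field, and let $f,g$ be loxodromic automorphisms of a normal affine surface $X_0$ over $K$. Suppose that $\mathcal O_f(p)\cap\mathcal O_g(q)$ is infinite for some $p,q\in X_0(K)$. Then $f^N=g^M$ for some nonzero integers $N,M$.*

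In characteristic zero this is Abboud's theorem [Ab24, Theorem 1.1]. His result in positive characteristic [Ab24, Theorem 4.1] has an additional hypothesis when $\langle f,g\rangle$ is conjugate into the normaliser of the translations of $\mathbf A^2$: the intersection times must have positive Banach density. Theorem 1.1 contains both results and shows that this hypothesis can be dropped.

### 1.3. Strategy of proof

As in [Ab24], we show that $f$ and $g$ share an isotropic eigenvector in the Picard–Manin space. There, this is obtained from the eigenvaluations and local normal forms of [Ab23], together with an analytic argument in families. The conclusion then uses Urech's description of stabilisers [Ur]. Two exceptional families are treated separately, using the gap property of dynamical degrees and theorems of dynamical Mordell–Lang type. We use none of these results. Our proof has four steps.

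1. The Hodge index theorem gives $(f^n)^*H+(f^{-n})^*H\ge\varepsilon\lambda(f)^nH$, where $H$ is the hyperplane section at infinity (Proposition 3.4).
2. Hence, at the common points of the two orbits, high iterates of both $f^{-1}$ and $g^{-1}$ decrease the height by a large factor. By Riemann–Roch, $f$ and $g$ share an eigenvector (Proposition 4.1).
3. By Noetherianity of the Zariski topology, suitable iterates of $f$ and $g$ then differ by an element of a connected algebraic group $G$ (Proposition 3.3).
4. If $G$ is not trivial, then $f$ and $g$ are affine maps of a commutative group, and a direct computation concludes (§5).

Apart from textbook facts on surfaces and linear algebraic groups, we quote only the height machine (§2.3) and the basic properties of the Picard–Manin space (§3.1).

### 1.4. Related ideas

For Hénon maps, the height inequalities that come from step 1 go back to Silverman [Si] and Kawaguchi [Ka]; see also Lee [Le]. Our proof of step 1 is modelled on the domination principle of pluripotential theory. It recovers the absence of invariant curves, proved in [Ab23]. Big divisors are used to produce dynamical inequalities in the work of Xie [Xi]. Step 3 is in the spirit of the well-ordering theorem of Blanc and Cantat [BC]. The observation that a connected group normalised by a loxodromic map has an open orbit is due to Cantat [Ca12].

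## 2. Preparations

### 2.1. Reductions

We may assume that $K$ is algebraically closed. Indeed, $X_0$ is normal and has a rational point, so it stays normal and irreducible over the separable closure. In positive characteristic we then pass to the normalisation of $(X_{0,\overline K})_{\mathrm{red}}$, which has the same $\overline K$-points. The automorphisms lift, with the same dynamical degrees.

Fix a closed embedding $X_0\subset\mathbf A^r$ with coordinates $z_1,\dots,z_r$, and put $z_0=1$. The surface, the maps $f^{\pm1},g^{\pm1}$ and the points $p,q$ are defined over a finitely generated field $K_0$, which is infinite because the orbits are. From now on we take $K=\overline{K_0}$.

**Lemma 2.1.** *Under the hypothesis of Theorem 1.1, after inverting $f$ or $g$ if necessary, we have:*
$$\mathcal O_{f,+}(p)\cap\mathcal O_{g,+}(p)\ \text{ is infinite for some }p\in X_0(K_0).\tag{$*$}$$
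*Property $(*)$ persists when $f,g$ are replaced by $f^a,g^b$ with $a,b\ge1$.*

*Proof.* An orbit of $f$ is the union of a forward orbit of $f$ and one of $f^{-1}$. A forward orbit of $f$ is a finite union of forward orbits of $f^a$. The same holds for $g$, so in both cases the pigeonhole principle gives two forward orbits with infinite intersection. Starting them at a common point discards only finitely many points. ∎

### 2.2. Divisors at infinity

A *divisor at infinity* is a Cartier divisor on some completion, with support outside $X_0$. We identify it with its pull-backs to higher completions. An inequality $D\le D'$ means that $\operatorname{ord}_ED\le\operatorname{ord}_ED'$ for every boundary curve $E$ of every completion. The group $\operatorname{Aut}(X_0)$ acts by pull-back and preserves inequalities and intersection numbers. If $L$ is ample on a completion $Y$, the projection formula gives
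$$D\cdot L=\sum_{E\subset Y\setminus X_0}(L\cdot E)\operatorname{ord}_ED,\qquad\text{with all }L\cdot E\ge1.\tag{1}$$

Regular functions $P_0=1,P_1,\dots,P_s$ on $X_0$ define a morphism from a suitable completion to $\mathbf P^s$. The pull-back of the hyperplane at infinity has coefficients $\max_i(-\operatorname{ord}_EP_i)$. We call such a divisor *polar*. Polar divisors are effective and nef, and their pull-backs by automorphisms are polar. The sum and the coefficientwise maximum of two polar divisors are polar: take the pairwise products, respectively the union, of the two sets of functions.

Let $H$ be the polar divisor of $z_0,\dots,z_r$. It is ample on the normalisation $X$ of the closure of $X_0$ in $\mathbf P^r$, and its support is $X\setminus X_0$. Let $L_d=H^0(X,dH)$, a finite-dimensional subspace of $K[X_0]$.

For $u\in\operatorname{Aut}(X_0)$ put $\deg u=u^*H\cdot H=\deg u^{-1}$. By (1), the function $z_i\circ u$ has a pole of order at most $\deg u$ along each boundary curve of $X$. As $X$ is normal, it follows that
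$$z_i\circ u\in L_{\deg u},\qquad\text{hence}\qquad u^*H\le(\deg u)H.\tag{2}$$
In particular $\deg(uv)\le\deg u\,\deg v$.

For an irreducible curve $C\subset X_0$, we write $D\cdot C$ for the degree of $D$ on the closure of $C$. Thus $H\cdot C=\deg C$ is the degree of $C$ in $\mathbf A^r$, and $u^*H\cdot C=\deg u(C)$.

### 2.3. Heights

We use Weil heights [Se, Chapter 2] if $K_0$ is a number field or has positive characteristic, and Moriwaki heights [Mo] otherwise. Both are reviewed in [XY, §§2.2–2.3]. They attach to each divisor at infinity $D$ a function $h_D:X_0(K)\to\mathbf R$, defined up to a bounded function, with the following properties.

- **(H1)** $h_{D+D'}=h_D+h_{D'}+O(1)$ and $h_{u^*D}=h_D\circ u+O(1)$.
- **(H2)** Let $Z\subset X_0$ be a closed subvariety. If $s$ is a section of a positive multiple of $D$ over the closure of $Z$, then $h_D$ is bounded below on $Z\setminus\{s=0\}$.
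- **(H3)** The function $h=h_H$ can be chosen nonnegative, and every subset of $X_0(K_0)$ on which it is bounded is finite.

## 3. Automorphisms and the Picard–Manin space

### 3.1. The Picard–Manin space

We recall standard facts from [Ca11]; see [BC, §4] for an arbitrary algebraically closed field. The Picard–Manin space $\overline{\mathcal C}$ is the Hilbert completion of the direct limit of the real Néron–Severi groups of all smooth projective models of $X$. Every Cartier divisor on a completion has a class in it. The intersection form extends to $\overline{\mathcal C}$ and is preserved by $\operatorname{Aut}(X_0)$.

The Hodge index theorem holds in $\overline{\mathcal C}$: the form is negative definite on the orthogonal complement of any class of positive square. Consequently, two isotropic classes that intersect $H$ positively have nonnegative product, and this product vanishes only if they are proportional.

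We use the Hilbert norm
$$\|Z\|^2=2(Z\cdot H)^2/H^2-Z^2,$$
for which $|Z\cdot Z'|\le\|Z\|\,\|Z'\|$. Since $u^*Z\cdot H=Z\cdot(u^{-1})^*H$ and $\|(u^{-1})^*H\|^2\le2(\deg u)^2$, the operator norm of $u^*$ is bounded in terms of $\deg u$.

**Theorem 3.1** ([Ca11], [BC]). *If $f$ is loxodromic and $\lambda=\lambda(f)$, there are isotropic classes $\theta_f^\pm\in\overline{\mathcal C}$ with $\theta_f^\pm\cdot H>0$ and $f^*\theta_f^\pm=\lambda^{\pm1}\theta_f^\pm$.*

These classes span a plane $\Pi$ of signature $(1,1)$. On $\Pi^\perp$, the formula $|Z|=\sqrt{-Z^2}$ defines an $f^*$-invariant Euclidean norm, equivalent to $\|\cdot\|$. We rescale $\theta_f^\pm$ by positive factors so that $H=\theta_f^++\theta_f^-+R$ with $R\in\Pi^\perp$. Then for all $n\in\mathbf Z$,
$$(f^n)^*H=\lambda^n\theta_f^++\lambda^{-n}\theta_f^-+R_n,\qquad R_n\in\Pi^\perp,\quad|R_n|=|R|.\tag{3}$$

### 3.2. Automorphisms with a common eigenvector

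**Lemma 3.2.** *Let each of $\alpha,\beta$ be either $H$ or one of the classes $\theta^\pm$ of a loxodromic automorphism. If $(u_n)$ is an infinite sequence of automorphisms of bounded degree, then the sequence $u_n^*\alpha\cdot\beta$ is not strictly decreasing.*

*Proof.* By (2), the map $u\mapsto(z_1\circ u,\dots,z_r\circ u)$ embeds the set $\operatorname{Aut}_d$ of automorphisms of degree at most $d$ into $L_d^r$. Give it the induced Zariski topology, which is Noetherian.

Fix $\phi,\psi\in\operatorname{Aut}(X_0)$. The functions $z_i\circ\phi u\psi^{-1}$ stay in a finite-dimensional space and depend polynomially on $u\in\operatorname{Aut}_d$. An upper bound on the order of a pole is a linear condition. Therefore
$$u\longmapsto u^*\phi^*H\cdot\psi^*H=\sum_{E\subset X\setminus X_0}(H\cdot E)\max_i\big(-\operatorname{ord}_E(z_i\circ\phi u\psi^{-1})\big)$$
is lower semicontinuous.

By (3), $\alpha$ and $\beta$ are limits of positive multiples of classes of the form $\phi^*H$. The operators $u^*$ are uniformly bounded on $\operatorname{Aut}_d$. So $\ell(u)=u^*\alpha\cdot\beta$ is a uniform limit of lower semicontinuous functions, and is itself lower semicontinuous. If $\ell(u_n)$ were strictly decreasing, the closed sets $\{\ell\le\ell(u_n)\}$ would form an infinite strictly decreasing chain. ∎

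Let $W\subset K[X_0]$ be a finite-dimensional subspace containing the $z_i$. Then $X_0$ is a closed subvariety of the dual space $W^\vee$, and it spans $W^\vee$. A closed subgroup of $\operatorname{GL}(W^\vee)$ that preserves $X_0$ thus acts faithfully on $X_0$, by automorphisms of bounded degree. We call it an *algebraic subgroup* of $\operatorname{Aut}(X_0)$.

**Proposition 3.3.** *Let $f,g$ be loxodromic, with $\theta_f^-$ and $\theta_g^-$ proportional. After replacing $f$ and $g$ by suitable positive iterates, there is a connected algebraic subgroup $G\subset\operatorname{Aut}(X_0)$ such that $g\in Gf$ and conjugation by $f$ is an automorphism of the algebraic group $G$.*

*Proof.* Put $\lambda=\lambda(f)$, $\mu=\lambda(g)$ and $\tau=\log\lambda/\log\mu$. For $n\ge1$ let $m=\lfloor\tau n\rfloor$ and $u_n=f^{-n}g^m$. Note that $1\le\lambda^n\mu^{-m}<\mu$.

With $A=(f^{-n})^*H$ and $B=(g^{-m})^*H$, the hypothesis gives
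$$\deg u_n=A\cdot B=(A-\lambda^n\theta_f^-)\cdot(B-\mu^m\theta_g^-)+\lambda^n\mu^{-m}\,\theta_f^-\cdot H+\lambda^{-n}\mu^m\,\theta_g^-\cdot H.$$
This is bounded, by (3). So Lemma 3.2 applies to the two sequences
$$u_n^*\theta_f^+\cdot\theta_g^+=\lambda^{-n}\mu^{-m}\,\theta_f^+\cdot\theta_g^+,\qquad u_n^*\theta_f^-\cdot H=\mu^{\tau n-\lfloor\tau n\rfloor}\,\theta_f^-\cdot H.$$
The first is strictly decreasing unless $\theta_f^+\cdot\theta_g^+=0$, so $\theta_f^+$ and $\theta_g^+$ are proportional. The second has a strictly decreasing subsequence unless $\tau$ is rational. After passing to iterates we may therefore assume that $\lambda=\mu$. Then $gf^{-1}$ lies in the group
$$\Gamma=\{u\in\operatorname{Aut}(X_0):u^*\theta_f^+=\theta_f^+,\ u^*\theta_f^-=\theta_f^-\},$$
which is normalised by $f$.

For $u\in\Gamma$ we have $u^*H=\theta_f^++\theta_f^-+u^*R$ and $|u^*R|=|R|$, so the degree is bounded on $\Gamma$. By (2), the functions $z_i\circ u$ with $u\in\Gamma$ span a finite-dimensional $\Gamma$-stable space $W$. The Zariski closure $\overline\Gamma\subset\operatorname{GL}(W^\vee)$ is an algebraic subgroup of $\operatorname{Aut}(X_0)$.

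For $P\in W$, the function $P\circ fuf^{-1}$ depends polynomially on $u\in\overline\Gamma$. It lies in $W$ for $u\in\Gamma$, hence for all $u\in\overline\Gamma$. So conjugation by $f$ is a morphism $\overline\Gamma\to\operatorname{GL}(W^\vee)$. It preserves $\Gamma$, hence $\overline\Gamma$, and the same is true for $f^{-1}$. It therefore induces an automorphism of the identity component $G$ of $\overline\Gamma$.

Finally, all the elements $g^nf^{-n}$ lie in $\overline\Gamma$, and two of them agree in the finite group $\overline\Gamma/G$. Since $f$ and $g$ normalise $G$, this gives $g^k\in Gf^k$ for some $k\ge1$. ∎

### 3.3. An inequality for a loxodromic automorphism

**Proposition 3.4.** *Let $f$ be loxodromic and $\lambda=\lambda(f)$. There is $\varepsilon>0$ such that, for all $n\ge0$,*
$$(f^n)^*H+(f^{-n})^*H\ge\varepsilon\lambda^nH.$$

*Proof.* Write $H_n=(f^n)^*H$ and $D_n=H_n+H_{-n}$. By (3), there is $c>0$ with $\deg f^n\le c\lambda^{|n|}$ for all $n$. Pulling back (2) by $f^{\pm n}$, we get
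$$H_{\pm m}\le c\lambda^{m-n}H_{\pm n}\qquad(m\ge n\ge0).\tag{4}$$

For each boundary curve $E$ of $X$ and each sign, consider the sequence $e_m=\lambda^{-m}\operatorname{ord}_EH_{\pm m}$, for $m\ge0$. By (4), $0\le e_m\le ce_n$ whenever $m\ge n$. So this sequence is bounded, and it either tends to $0$ or has a positive infimum. There are finitely many such sequences. Choose $\delta>0$ smaller than $\inf e_m/\sup e_m$ for all those of the second kind. Then each of the sequences satisfies
$$\lim_{m\to\infty}\max(\delta e_m-e_{m+n},0)=0\qquad\text{for every }n\ge0.\tag{5}$$

Put $k_n=\lfloor\delta\lambda^n\rfloor$ and consider the effective divisor at infinity
$$Q_n=\max(k_nH,D_n)-D_n,$$
which measures the failure of the inequality $D_n\ge k_nH$. We show that its class stays bounded.

First, $Q_n\in\Pi^\perp$. Indeed, $(f^{\pm m})^*Q_n\le\max(k_nH_{\pm m}-H_{\pm(m+n)},0)$, so (1) gives
$$0\le\lambda^{-m}Q_n\cdot H_{\mp m}=\lambda^{-m}(f^{\pm m})^*Q_n\cdot H\le\lambda^n\sum_{E\subset X\setminus X_0}(H\cdot E)\max(\delta e_m-e_{m+n},0).$$
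Letting $m\to\infty$ and using (3) and (5), we obtain $Q_n\cdot\theta_f^\mp=0$.

Next, $D_n+Q_n$ is a maximum of polar divisors, so it is nef, and $(D_n+Q_n)\cdot Q_n\ge0$. By (3) and the Cauchy–Schwarz inequality in $\Pi^\perp$,
$$|Q_n|^2\le D_n\cdot Q_n=(R_n+R_{-n})\cdot Q_n\le2|R|\,|Q_n|.$$
Thus $|Q_n|\le2|R|$ for all $n$.

Now let $F$ be a boundary curve of any completion, and let $L$ be ample on that completion. By (1), $\operatorname{ord}_FQ_m\le Q_m\cdot L$, which is bounded independently of $m$. For $m\ge n$, inequality (4) yields
$$k_m\operatorname{ord}_FH\le\operatorname{ord}_FD_m+\operatorname{ord}_FQ_m\le c\lambda^{m-n}\operatorname{ord}_FD_n+O(1).$$
Divide by $\lambda^m$ and let $m\to\infty$. This proves the proposition with $\varepsilon=\delta/c$. ∎

**Corollary 3.5.** *If $f$ is loxodromic and $C\subset X_0$ is an irreducible curve, then the curves $f^n(C)$, $n\in\mathbf Z$, have unbounded degree.*

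*Proof.* An effective divisor at infinity has nonnegative degree on $C$. Hence $\deg f^n(C)+\deg f^{-n}(C)\ge\varepsilon\lambda^n\deg C$ for $n\ge0$. ∎

## 4. Proof of Theorem 1.1

**Proposition 4.1.** *If two loxodromic automorphisms $f,g$ satisfy $(*)$, then $\theta_f^-$ and $\theta_g^-$ are proportional.*

*Proof.* Passing to positive iterates does not change these classes. By Lemma 2.1 and Proposition 3.4, we may thus assume that $f^*H+(f^{-1})^*H\ge4H$, and likewise for $g$. Let $S$ be the infinite set $\mathcal O_{f,+}(p)\cap\mathcal O_{g,+}(p)$.

The numbers $h_n=h(f^n(p))$ tend to infinity, by (H3). For large $n$, properties (H1) and (H2) give
$$h_{n+1}+h_{n-1}\ge4h_n-O(1)\ge3h_n.$$
There are arbitrarily large $n$ with $h_n\ge h_{n-1}$. From such an index on, $h_{n+1}\ge2h_n$ by induction. The same argument applies to $g$. So for each fixed $j\ge1$, all but finitely many $x\in S$ satisfy
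$$2^jh(f^{-j}(x))\le h(x)\qquad\text{and}\qquad2^jh(g^{-j}(x))\le h(x).$$
Consider the divisor
$$\Delta_j=2^j\big((f^{-j})^*H+(g^{-j})^*H\big)-3H.$$
On $S$ we have $h_{\Delta_j}\le-h+O(1)$. By (H3),
$$h_{\Delta_j}\ \text{is not bounded below on any infinite subset of }S.\tag{6}$$

Let $C\subset X_0$ be an irreducible curve. For large $j$ we have $\Delta_j\cdot C\ge2^{j+1}-3\deg C>0$, so $\Delta_j$ is ample on the closure of $C$. By (H2) and (6), the set $S\cap C$ is finite.

Suppose that $\theta_f^-$ and $\theta_g^-$ are not proportional, so that $\theta_f^-\cdot\theta_g^->0$. Put $\lambda=\lambda(f)$ and $\mu=\lambda(g)$. By (3), we have $2^{-j}\Delta_j=\lambda^j\theta_f^-+\mu^j\theta_g^-+O(1)$ in $\overline{\mathcal C}$. Hence, for large $j$,
$$\Delta_j\cdot H>0\qquad\text{and}\qquad4^{-j}\Delta_j^2=2(\lambda\mu)^j\,\theta_f^-\cdot\theta_g^-+O(\lambda^j+\mu^j)>0.$$
Apply Riemann–Roch on a desingularisation of a completion carrying $\Delta_j$. It shows that a positive multiple of $\Delta_j$ has a nonzero section, and this section descends to the completion by normality. Its zero locus contains only finitely many points of $S$, by the previous paragraph. Now (H2) contradicts (6). ∎

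Let $f,g$ be as in Theorem 1.1. By Lemma 2.1 and Propositions 4.1 and 3.3, we may assume that $(*)$ holds and that $g\in Gf$, with $G$ as in Proposition 3.3. If $G$ is trivial, then $f=g$ and the theorem is proved. The next section treats the remaining case.

## 5. The homogeneous case

### 5.1. The group $G$

Assume that $G\neq1$. Every $f'\in Gf$ is loxodromic, because $f'^n\in Gf^n$, and the degree is submultiplicative and bounded on $G$.

**Lemma 5.1.** *Let $B\neq1$ be a closed connected subgroup of $G$ that is normalised by some $f'\in Gf$. Then $\dim B=2$ and $B$ acts transitively on $X_0$.*

*Proof.* We argue by induction on $\dim B$. Each orbit $Bx\subset\mathbf A^r$ is the image of $B\subset\operatorname{End}(W^\vee)$ under a linear map. So the degree of its closure is at most the degree of the closure of $B$. As $f'$ permutes the orbits, Corollary 3.5 shows that no orbit has dimension one. Since $B$ is connected and acts nontrivially, it has an open orbit $U$. The closed set $X_0\setminus U$ is $f'$-invariant, so it is finite, again by Corollary 3.5.

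Take $x\in U$, and $s\in B$ with $sf'(x)=x$. Then $sf'\in Gf$ normalises the identity component of the stabiliser $B_x$. This component has smaller dimension than $B$ and is not transitive, so it is trivial by induction. Thus $\dim B=2$. Moreover $U$ is affine, being the quotient of $B$ by a finite subgroup scheme. Normality gives $K[U]=K[X_0]$, hence $U=X_0$. ∎

It follows that $G$ is transitive, that $\dim G=2$, and that
$$\text{every proper closed subgroup of }G\text{ normalised by }f\text{ is finite.}\tag{7}$$
A connected linear algebraic group of dimension two is solvable [Bo, §11.6]. So the closed connected subgroup $[G,G]$ is proper, and it is trivial by (7). Being commutative, faithful and transitive, $G$ acts simply transitively on $X_0(K)$.

### 5.2. End of the proof

Write $G$ additively, and identify $G(K)$ with $X_0(K)$ by $u\mapsto u(p)$. Since $g\in Gf$, conjugation by $f$ and conjugation by $g$ are the same automorphism $t$ of $G$. Thus $f(x)=tx+a$ and $g(x)=tx+b$ for some $a,b\in G(K)$. With $\sigma_n=1+t+\dots+t^{n-1}$, we have
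$$f^n(x)=t^nx+\sigma_na,\qquad g^m(x)=t^mx+\sigma_mb.\tag{8}$$

Consider the commutative ring $\mathbf Z[t]\subset\operatorname{End}(G)$. By (7), its nonzero elements have finite kernel, so it is a domain. No nonzero element annihilates $a$, for its kernel would contain the infinite orbit $\{\sigma_na:n\ge1\}$.

The element $t$ is not a root of unity. Otherwise an iterate of $f$ would lie in $G$, on which the degree is bounded. So the fraction field of $\mathbf Z[t]$ has an absolute value with $|t|<1$. If $t$ is transcendental over the prime field, take the $t$-adic one. If not, the field is a number field, and we use Kronecker's theorem and the product formula.

By $(*)$, there are pairs $(n,m)$ of positive integers, with both entries arbitrarily large, such that $\sigma_na=\sigma_mb$. If $(n,m)$ and $(n',m')$ are two such pairs, then $\sigma_n\sigma_{m'}-\sigma_m\sigma_{n'}$ annihilates $a$, so it is zero. Multiplying by $(1-t)^2$ gives
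$$(1-t^n)(1-t^{m'})=(1-t^m)(1-t^{n'}).$$
Fix $(n,m)$ and let $n',m'\to\infty$. We obtain $t^n=t^m$. Since also $\sigma_na=\sigma_mb$, formula (8) shows that $f^n=g^m$. This completes the proof of Theorem 1.1. ∎
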